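\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}
\newcommand{\uhead}[1]{\medskip\noindent\underline{\smash{#1}}}

\newtheorem{thm}{Theorem}

\begin{document}

\title{Where Dehn's Lemma for Immersed Loops Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dehn's Lemma, proved by Papakyriakopoulos \cite{Papa}, says that a simple loop in the boundary of a 3-manifold bounds an embedded disk as soon as it bounds a singular one. It has been extended in several directions. Shapiro and Whitehead \cite{SW} treat planar surfaces. The loop theorem \cite{St} admits a singular loop, at the price of replacing it by another. Freedman and Scharlemann \cite{FS} keep the singular loop, and state that its crossings can always be resolved to give an unknot. This note finds the exact range of that statement. It is false in general: there is a counterexample with twenty crossings. We determine the orientable compact 3-manifolds in which it is true, and show that it becomes true in all of them once ``unknot'' is replaced by ``ribbon knot''.

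Throughout, $M$ is a compact connected 3-manifold, $F$ is a component of $\pa M$, and $F\times[0,\epsilon)$ is a collar. A loop $\de:S^1\looparrowright F$ is \emph{generic} if its only singularities are transverse double points. As in \cite{FS}, a \emph{displacement} of $\de$ is an embedded loop $(\de,f)$ with $f:S^1\to(0,\epsilon)$. At a crossing, the branch with the larger value of $f$ is said to pass \emph{over} the other. A knot is \emph{unknotted} if it bounds an embedded disk in $\inte M$. A \emph{ribbon disk} is an immersed disk in $\inte M$ whose only singularities are \emph{ribbon arcs}: double arcs with one preimage properly embedded in the disk and the other in its interior. We count spheres as incompressible.

\begin{thm}\label{t:range}
Suppose that $M$ is orientable or, more generally, contains no two-sided projective plane. The following are equivalent.
\begin{enumerate}
\item[(a)] Every generic loop in $F$ that is null homotopic in $M$ has an unknotted displacement.
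\item[(b)] $F$ is incompressible, or $\chi(F)\ge 0$.
\end{enumerate}
If \textup{(b)} fails, then for every $N$ there is a generic loop in $F$, null homotopic in $M$, none of whose displacements bounds a ribbon disk with fewer than $N$ ribbon arcs.
\end{thm}

\begin{thm}\label{t:ribbon}
Let $M$ be as in Theorem~\ref{t:range}, and let $F$ be any component of $\pa M$. Every generic loop in $F$ that is null homotopic in $M$ has a displacement that bounds a ribbon disk.
\end{thm}

So the lemma holds in the solid torus and fails in every handlebody of higher genus. By Theorem~\ref{t:ribbon} some displacement always bounds an embedded disk in $M\times[0,1]$, and by Theorem~\ref{t:range} no bound can be put on the number of ribbon arcs. The counterexamples are explicit.

\begin{thm}\label{t:genus}
For each $n\ge2$, the boundary of the orientable handlebody $H_{2n}$ of genus $2n$ carries a generic loop $\de_n$ with $10n$ crossings, null homotopic in $H_{2n}$, with the following property. Every compact connected surface $S\subset\inte H_{2n}$ bounded by a displacement of $\de_n$ has $\chi(S)\le 1-n$. In particular, none of the $2^{20}$ resolutions of $\de_2$ is unknotted.
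\end{thm}

\uhead{Regarding \cite{FS}}: Theorem 1 there asserts (a) for all $M$ and $F$. It therefore fails, and so does the pointed Theorem 0 from which it is deduced. (We use the numbering of the arXiv version of April 2017.) The trouble appears to lie in the descent of the tower. Dissecting a disk puts copies of one outermost subdisk into both of the resulting disks. One floor lower those two disks are resolved separately, and nothing makes the crossing choices along the copies agree. Our arguments do not depend on this diagnosis.

\uhead{Regarding the methods}: The obstruction is detected by Fox colorings \cite{Fox} of three configurations in a covering space: a clasp, the Borromean rings, and an infinite chain stitch like that of Fox and Artin \cite{FA}. That cyclically ordered sheets at a triple point obstruct a lifting is familiar from knotted surfaces \cite{CS}. Joining pointed examples to make an absolute one is an idea taken from Figure 1 of \cite{FS}. The positive results use no tower. They rest on Farrell's embedding of a covering space with orderable deck group \cite{Fa}, a device also behind the stackings of Louder and Wilton \cite{LW}.

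\medskip
The negative results all come from one pointed example. Let $\ga$ be a generic loop in the boundary of a handlebody $H$. Let $E\subset\pa H$ be a small disk around a base point $\ast\in\ga$ that is not a crossing, and let $\alpha$ be the arc $\ga\setminus\inte E$. Give $\pa H\setminus\inte E$ a collar whose side $\pa E\times[0,\epsilon)$ lies in $E$. A displacement of $\alpha$ in this collar is then a properly embedded arc with both ends in $\inte E$.

\begin{thm}\label{t:pointed}
On the boundary of the orientable handlebody $H$ of genus two there is a pointed generic loop $\ga$ with ten crossings, null homotopic in $H$, such that $\pa E$ is essential in $H\setminus\tau$ for every displacement $\tau$ of $\alpha$.
\end{thm}

\begin{proof}
Indices $i$ are read modulo $3$.

\head{The loop.} Take two 3-balls $U$ and $V$ (Figure~\ref{fig}). On $\pa U$ draw three mutually perpendicular great circles $C_1,C_2,C_3$, and write $C_i\cap C_{i+1}=\{r_i,s_i\}$. On $\pa V=\mathbb C\cup\{\infty\}$ draw the circle $L=\R\cup\{\infty\}$, with base point $\ast=\infty$. Mark the points
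\[
p_3=0,\quad q_1=1,\quad q_2=2,\quad p_1=3,\quad q_3=4,\quad p_2=5,
\]
and draw the round circle $\Lambda_i$ having the segment from $p_i$ to $q_i$ as a diameter. The points are placed so that, for each $i$,
\begin{equation}\label{e:between}
q_{i+1}\text{ lies between }p_i\text{ and }q_i .
\end{equation}

For each $i$, glue a small disk around $s_i$ to a small disk around $q_i$, reversing orientation, so that $C_i$ is matched with $L$ and $C_{i+1}$ with $\Lambda_i$. The result is $H$. The parts of the seven circles left on $\pa H$ form their connected sum along a tree. This is a single loop $\ga$: it is $L$ with an \emph{arm} $C_i\,\#\,\Lambda_{i-1}$ inserted at each $q_i$. Each circle bounds a disk in its own ball, and the boundary sum of these disks is a null homotopy of $\ga$. The ten crossings are the three $p_i$, the three $r_i$, two points of $\Lambda_1\cap\Lambda_2$, and two points of $\Lambda_2\cap\Lambda_3$.

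\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\foreach \a in {90,210,330} \draw (\a:0.6) circle (1.039);
\node at (90:1.9) {$C_1$};
\node at (210:1.95) {$C_2$};
\node at (330:1.95) {$C_3$};
\foreach \a in {150,270,30} \fill[gray] (\a:1.2) circle (0.09);
\node at (150:1.55) {$s_1$};
\node at (270:1.52) {$s_2$};
\node at (30:1.55) {$s_3$};
\foreach \a in {330,90,210} \fill (\a:0.6) circle (0.035);
\node at (330:0.88) {$r_1$};
\node at (90:0.85) {$r_2$};
\node at (210:0.88) {$r_3$};
\node at (0,-2.3) {$\pa U$};
\begin{scope}[shift={(3.6,0)},scale=0.9]
\draw (-0.8,0)--(5.8,0);
\node at (6,0) {$L$};
\draw (2,0) circle (1);
\draw (3.5,0) circle (1.5);
\draw (2,0) circle (2);
\foreach \x in {1,2,4} \fill[gray] (\x,0) circle (0.1);
\foreach \x in {0,3,5} \fill (\x,0) circle (0.04);
\node at (-0.28,-0.27) {$p_3$};
\node at (0.72,-0.27) {$q_1$};
\node at (1.72,-0.27) {$q_2$};
\node at (3.28,-0.27) {$p_1$};
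\node at (4.3,-0.27) {$q_3$};
\node at (5.28,-0.27) {$p_2$};
\node at (1.3,1.1) {$\Lambda_1$};
\node at (4.85,1.3) {$\Lambda_2$};
\node at (0.25,1.65) {$\Lambda_3$};
\node at (2.5,-2.55) {$\pa V$};
\end{scope}
\end{tikzpicture}
\caption{The gray disk at $s_i$ is glued to the gray disk at $q_i$.}\label{fig}
\end{figure}

\head{The cover.} Put $e_1=(0,0)$, $e_2=(1,0)$, $e_3=(0,1)$ and $g_i=e_{i+1}-e_i$. Take copies $U_x,V_x$ of the balls for $x\in\Z^2$, and glue the $i$th disk of $U_x$ to the $i$th disk of $V_{x+e_i}$. This gives a $\Z^2$-cover $\wt H\to H$. Let $\ga_x$ be the lift of $\ga$ with base point in $V_x$. It runs along $L$ in $V_x$, along $C_i$ in $U_{x-e_i}$, and along $\Lambda_i$ in $V_{x-g_i}$. So the crossings lift as follows.
\[
\begin{array}{c|c|c}
\text{crossing of }\ga & \text{first branch} & \text{second branch}\\ \hline
p_i & \ga_x\text{ on }L & \ga_{x+g_i}\text{ on }\Lambda_i\\
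r_i & \ga_x\text{ on }C_i & \ga_{x+g_i}\text{ on }C_{i+1}\\
\Lambda_1\cap\Lambda_2 & \ga_{x+g_1} & \ga_{x+g_2}\\
\Lambda_2\cap\Lambda_3 & \ga_{x+g_2} & \ga_{x+g_3}
\end{array}
\]
We need three facts, valid for all $x$ and $i$.
\begin{enumerate}
\item[(A)] $\ga_x$ is simple, crosses $\ga_{x+g_i}$ exactly twice, and misses $\ga_{x+kg_i}$ when $|k|\ge2$.
\item[(B)] Starting from its base point, $\ga_x$ meets $\ga_{x+g_i}$, then meets $\ga_{x-g_i}$ twice, and then meets $\ga_{x+g_i}$ again.
\item[(C)] Along $\ga_x$, the crossings with $\ga_{x+g_i}$ alternate with the crossings with $\ga_{x-g_{i-1}}$.
\end{enumerate}

Fact (A) follows from the table, because no two of the vectors
\[
g_1=(1,0),\quad g_2=(-1,1),\quad g_3=(0,-1),\quad g_1-g_2=(2,-1),\quad g_2-g_3=(-1,2)
\]
are parallel. For (B), note that $\ga_x$ meets $\ga_{x+g_i}$ once at the point $p_i$ of $L$ and once on the arm inserted at $q_i$. It meets $\ga_{x-g_i}$ on $C_{i+1}$ and on $\Lambda_i$, so both times on the arm inserted at $q_{i+1}$. Now apply \eqref{e:between}. For (C), regard $\ga_x$ as $C_i$ with two arcs inserted, one at $s_i$ and one at $s_{i-1}$. The crossings with $\ga_{x+g_i}$ lie at $r_i$ and on the first arc. Those with $\ga_{x-g_{i-1}}$ lie at $r_{i-1}$ and on the second arc. The antipodal pairs $\{r_i,s_i\}$ and $\{r_{i-1},s_{i-1}\}$ separate each other on $C_i$, which gives (C).

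\head{Colorings.} Suppose, for a contradiction, that $\tau$ is a displacement of $\alpha$ and that $\pa E$ is null homotopic in $H\setminus\tau$. Let $\tau_x$ be the lift of $\tau$ lying over $\ga_x$. For $X\subset\Z^2$ put $\tau_X=\bigcup_{x\in X}\tau_x$, and let $\ga_X$ be the closed diagram $\bigcup_{x\in X}\ga_x$ with the same crossing choices. These choices are invariant under translation.

Break the diagram of $\tau_X$, or of $\ga_X$, into \emph{segments} at its undercrossings. Lifts with index outside $X$ are ignored. A \emph{coloring} gives each segment a real number so that $b+c=2a$ at every crossing, where $a$ is the color of the segment passing over and $b,c$ are the colors of the segments that end there.

\uhead{Observation}: \emph{Every coloring of $\tau_X$ gives the two ends of each $\tau_x$, $x\in X$, the same color. If $X$ is finite and $|X|\ge2$, then $\ga_X$ has a nonconstant coloring.}

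\smallskip
To see this, let $R_a$ be the reflection $t\mapsto 2a-t$ of $\R$. Below each segment hang a wall, made of the collar lines running from the segment to $\pa\wt H$, and label it $R_a$, where $a$ is the color of the segment. To a generic loop in $\wt H\setminus\tau_X$ assign the product of the labels of the walls that it crosses. Walls meet only along the vertical lines below the crossings. A small loop around such a line reads $R_aR_bR_aR_c$, which is the identity because $b+c=2a$. Hence the product depends only on the based homotopy class of the loop.

Now push the lift of $\pa E$ belonging to $\tau_x$ slightly into the collar. It crosses two walls, one below each end of $\tau_x$. It is null homotopic in $\wt H\setminus\tau_X$, because the null homotopy in $H\setminus\tau$ lifts. The two reflections are therefore equal, which is the first claim. It follows that every coloring of $\tau_X$ closes up to a coloring of $\ga_X$. If $X$ is finite and $\tau_X$ has $m$ crossings, there are $m+|X|$ segments and $m$ homogeneous linear equations. The colorings then form a space of dimension at least $|X|$, which gives the second claim.

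\medskip
We apply the Observation three times.

\head{No clasp.} Take $X=\{0,g_i\}$. By (A) there are two crossings. If each curve passed over at one of them, each would consist of a single segment. Their colors $a,b$ would satisfy $2a=2b$, and every coloring of $\ga_X$ would be constant. So one of $\ga_0,\ga_{g_i}$ passes over the other at both crossings.

\head{No chain stitch.} Suppose that $\ga_0$ is the one. Take $X=\{kg_i:k\in\Z\}$. By (A) and (B), each arc $\tau_{kg_i}$ passes over, under, under, over, in that order, and has no other crossings. So it has three segments. Call their colors $u_k,m_k,v_k$, in order. The first and the last segment each pass over one of the two undercrossings of $\tau_{(k+1)g_i}$. The equations are thus
\[
u_{k+1}+m_{k+1}=2u_k,\qquad m_{k+1}+v_{k+1}=2v_k\qquad(k\in\Z),
\]
or else the same equations with the two right sides exchanged for every $k$. In the first case $m_k=0$, $u_k=-v_k=2^k$ is a solution. In the second case $m_k=0$, $u_k=-v_k=(-2)^k$ is a solution. Either way $u_0\neq v_0$, against the Observation. Hence, for all $x$ and $i$,
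\begin{equation}\label{e:over}
\ga_{x+g_i}\text{ passes over }\ga_x\text{ at both of their crossings.}
\end{equation}

\head{The Borromean rings.} Take $X=\{e_1,e_2,e_3\}$. By \eqref{e:over}, the curve $\ga_{e_i}$ passes twice under $\ga_{e_{i+1}}$ and twice over $\ga_{e_{i-1}}$. It therefore has two segments, with colors $a_i,b_i$ say. By (C), each of them passes over $\ga_{e_{i-1}}$ exactly once. The equations are
\[
a_i+b_i=2a_{i+1}=2b_{i+1}\qquad(i=1,2,3),
\]
and they force all six colors to be equal. This contradicts the Observation and proves Theorem~\ref{t:pointed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:genus}]
Take a 3-ball $B$ and $n$ small disjoint disks $E_1,\dots,E_n\subset\pa B$ centered on its equator. To each $E_j$ glue a copy $H^j$ of $H$ along $E$, matching the arc of $\ga$ in $E$ with the arc of the equator in $E_j$. The result is $H_{2n}$. Let $\de_n$ be the equator with the $n$ copies of $\alpha$ inserted. It is null homotopic and has $10n$ crossings.

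Use a collar that meets each $E_j$ vertically. A displacement $K$ of $\de_n$ then meets $E_j$ in two points, meets $H^j$ in a displacement $\tau^j$ of $\alpha$, and meets $B$ in $n$ arcs joining $E_j$ to $E_{j+1}$ cyclically. Among the connected surfaces $S$ bounded by $K$ and transverse to the $E_j$, choose one with $\chi(S)$ largest, and then with the fewest circles in $S\cap\bigcup E_j$.

Each $S\cap E_j$ consists of one arc and some circles. If some circle did not enclose the arc, we could compress $S$ along an innermost such circle and discard any closed component. This would remove a circle without lowering $\chi$. So each circle is parallel to $\pa E_j$ in $E_j\setminus K$.

Cut $S$ along the $E_j$. No piece is a disk bounded by one of the circles. In $H^j$ this is ruled out by Theorem~\ref{t:pointed}. In $B$ such a disk would miss $K$ and separate the points $K\cap E_j$ from $E_{j+1}$, although an arc of $K$ joins them. Nor is the piece containing $\tau^j$ a disk. If it were, the frontier of a regular neighborhood of its union with $E_j$ would give a null homotopy of $\pa E_j$ in $H^j\setminus\tau^j$. Hence $\chi(S\cap H^j)\le0$ for each $j$.

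The arcs of $K\cap B$ and the arcs in the $E_j$ form a single closed curve, so at most one piece in $B$ is a disk. Thus $\chi(S\cap B)\le 1$. The pieces are reassembled along circles and $n$ arcs, so
\[
\chi(S)=\chi(S\cap B)+\sum_{j=1}^n\chi(S\cap H^j)-n\le 1-n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:range} and~\ref{t:ribbon}]
We first move the counterexamples into any $M$ for which (b) fails. We then construct one displacement that gives both Theorem~\ref{t:ribbon} and the implication (b)$\Rightarrow$(a).

\head{Moving the examples.} Let $F$ be compressible with $\chi(F)<0$, and fix $n\ge2$. We claim that $M$ has a finite orientable cover which is a boundary connected sum $\wh M=M_0\,\natural\,H_{2n}$, the sum being taken in a boundary component $\wh F$ that covers $F$.

After passing to the orientation cover we may assume that $M$ is orientable and that $F$ has genus at least two. There is then a compressing disk $D$ whose boundary separates $F$ into surfaces $F_1,F_2$ of positive genus. (Given a disk with nonseparating boundary, band two copies of it together along a curve crossing that boundary once.) Two curves in $F$ that cross once cannot both vanish in $H_1(M;\mathbb Q)$. So each $F_k$ contains a curve of infinite order in $H_1(M)$, and some homomorphism $\phi:H_1(M)\to\Z$ is nonzero on both curves. Choose a prime $d>2n$ dividing neither value, and let $\wh M$ be the $d$-fold cyclic cover defined by $\phi$.

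The preimages of $F_1$ and $F_2$ are connected, and they meet along the boundaries of the $d$ lifts of $D$. Their union $\wh F$ therefore stays connected when we cut along $2n$ of these lifts. So $\wh M$ is obtained from a manifold $M_0$ by attaching $2n$ one-handles to a single boundary component. Sliding their feet into one disk proves the claim.

Place $\de_n$ in $\wh F\cap\pa H_{2n}$, away from the summing disk. Move it by a small isotopy of $\wh F$ so that its projection $\de$ to $F$ is generic. This loop $\de$ is null homotopic in $M$. Suppose that a displacement of $\de$ bounds a ribbon disk with $r$ ribbon arcs. The disk lifts to a ribbon disk in $\wh M$, with at most $r$ ribbon arcs, bounded by a displacement $K$ of $\de_n$. Cut and paste along a ribbon arc removes that arc, keeps the surface connected, and lowers $\chi$ by $2$. So $K$ bounds a connected embedded surface with $\chi\ge1-2r$. This surface meets the summing disk only in circles. Compressing along innermost ones and discarding closed components moves it into $H_{2n}$ without lowering $\chi$. By Theorem~\ref{t:genus}, $r\ge n/2$.

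Since $n$ is arbitrary, this proves the last sentence of Theorem~\ref{t:range}, and with it (a)$\Rightarrow$(b). Projective planes have played no part so far.

\head{A planar cover.} Now let $F$ be arbitrary, and let $\de$ be a generic loop in $F$ that is null homotopic in $M$. Compress $F$ into $M$, and continue compressing the resulting surface, away from $F$, for as long as possible. The region swept out is a compression body $C$ (compare \cite{Bo}). It consists of a product $F'\times[0,1]$ with one-handles attached to $F'\times1$, and $F$ is the resulting boundary component. The closed two-sided surface $F'$ may be disconnected and may include spheres, but by hypothesis it includes no projective plane. Let $c\subset F$ be the union of the belt circles of the one-handles. They bound disjoint disks in $M$.

By the loop theorem, each component of $F'\times 0$ is $\pi_1$-injective in the closure of $M\setminus C$. It is also $\pi_1$-injective in $C$. Hence $G=\pi_1(C)$ injects into $\pi_1(M)$, and $\de$ is null homotopic in $C$.

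The group $G$ is a free product of a free group and the groups of the components of $F'$. The fundamental group of a closed surface other than the projective plane is left orderable \cite{BRW}, as is $\Z$, and free products of left orderable groups are left orderable (Vinogradov; see \cite{CR}). So there is a subsemigroup $P\subset G$ with $G=P\sqcup\{1\}\sqcup P^{-1}$.

Let $\pi:\wt F\to F$ be the restriction of the universal cover of $C$. Its deck group is $G$, and $\de$ lifts to a closed loop $\wt\de$. Each component of $\pi^{-1}(c)$ is a circle that projects homeomorphically. These circles cut $\wt F$ into pieces, arranged as the vertices of a tree. Each piece is a plane or a sphere with a locally finite family of holes.

For each of the finitely many pieces that meet $\wt\de$, choose a closed disk in the corresponding plane or sphere. Take its boundary to miss the holes, and its interior to contain the part of $\wt\de$ in that piece, together with every hole whose boundary meets $\wt\de$. Remove the holes from these disks, and let $Q$ be the union. Then $Q$ is a compact connected planar surface with $\pa Q\neq\emptyset$ and $\wt\de\subset\inte Q$. Either $Q$ is a disk, or it has a spine made of the circles of $\pi^{-1}(c)$ lying in $Q$, joined by disjoint arcs in the pattern of a tree.

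When (b) holds, $Q$ can be taken very simple. If $F$ is incompressible, $c$ is empty and $Q$ is a disk. If $F$ is compressible and $\chi(F)=0$, then $c$ is one circle, $F'$ is a sphere, and $\wt F$ is an open annulus. In this case we take $Q$ to be a compact annulus whose core is a lift of $c$.

\head{Stacking the sheets.} The following is the compact case of Farrell's construction \cite{Fa}. There is a smooth function $h:Q\to\R$ such that
\begin{equation}\label{e:stack}
h(gx)\ge h(x)+2\qquad\text{whenever }x,gx\in Q\text{ and }g\in P.
\end{equation}
Indeed, cover $F$ by finitely many small open disks $W$. The sheets over $W$ are totally ordered by declaring $\wt W<g\wt W$ for $g\in P$, and only finitely many of them meet $Q$. Number these by increasing even integers. This defines a locally constant function $h_W$ on $Q\cap\pi^{-1}(W)$ satisfying \eqref{e:stack}. If $\{\rho_W\}$ is a partition of unity subordinate to the cover, then $h=\sum_W(\rho_W\circ\pi)\,h_W$ satisfies \eqref{e:stack} as well.

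Identify the open collar $F\times(0,\epsilon)$ with $F\times\R$. By \eqref{e:stack}, the map
\[
J:Q\times[0,1]\to F\times\R\subset M,\qquad J(x,t)=(\pi(x),\,h(x)+t),
\]
is an embedding. It carries displacements of $\wt\de$ to displacements of $\de$, and it carries isotopies to isotopies.

\head{The displacement.} Drag the diagram $\wt\de$ by an isotopy in $Q$ until it touches $\pa Q$ at exactly one point $\ast$, not a crossing. This does not change the knot types of its displacements in $Q\times[0,1]$. For any loop $w:[0,1]\to Q$ that is based at $\ast$ and otherwise lies in $\inte Q$, put
\[
K(w)=\{(w(t),t):0\le t\le1\}\ \cup\ \bigl(\{\ast\}\times[0,1]\bigr).
\]
This is a knot in $Q\times[0,1]$. A homotopy through such loops induces an isotopy, so the knot type depends only on $[w]\in\pi_1(Q,\ast)$. Tilting the vertical arc turns $K(\wt\de)$ into a displacement of $\wt\de$. Thus $K=J(K(\wt\de))$ is isotopic in $M$ to a displacement of $\de$.

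\head{When \textup{(b)} holds, $K$ is unknotted.} Shrink $Q$, by an isotopy inside itself, to a subsurface $Q_0$ on which $\pi$ is injective: a tiny disk, or a thin annulus about the lift of $c$. Over $Q_0$ we may scale $h$ down to zero, and $J$ remains an embedding throughout. So $K$ is isotopic to a knot over $\pi(Q_0)$ whose height increases monotonically except along one vertical arc. The surface $\pi(Q_0)$ lies on the boundary of a 3-ball in $M$, namely a neighborhood of the tiny disk or of the compressing disk bounded by $c$. A monotone diagram on the boundary of a ball is the classical diagram of an unknot in that ball. This proves (b)$\Rightarrow$(a) and completes the proof of Theorem~\ref{t:range}.

\head{In general, $K$ is ribbon.} If $\wt\de$ is null homotopic in $Q$, then $K(\wt\de)$ is trivial and we are done. Otherwise, use the spine of $Q$. It shows that $\pi_1(Q,\ast)$ is generated by loops that follow an embedded path to a circle of $\pi^{-1}(c)$, meeting that circle only at the end of the path, go around it, and return. Each of these is homotopic to a simple loop isotopic to its circle. So $\wt\de$ is homotopic to a product $w_1\cdots w_m$ of such simple loops and their inverses.

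Represent this product by a loop $w$ that pauses between consecutive factors at a point $\ast'\in\inte Q$ close to $\ast$. Let $\sigma$ be a short arc from $\ast'$ to $\ast$. For each of the $m-1$ pauses, the product of $\sigma$ with the time interval of the pause is a band joining $K(w)$ to itself. Surgery along these bands splits $K(w)$ into $m$ curves lying in disjoint horizontal slabs. The $k$th curve is isotopic within its slab to a level copy of $w_k$, and hence to a level copy of a curve parallel to a circle of $\pi^{-1}(c)$. Choose these parallel curves so that their projections to $F$ are disjoint and simple.

Under $J$ the $m$ curves become graphs over disjoint curves parallel to components of $c$. They therefore bound disjoint disks in $\inte M$. Reversing the surgery, we see that $K$ is obtained from this unlink by attaching $m-1$ bands. After the bands are made thin and transverse to the disks, the union of disks and bands is a ribbon disk bounded by $K$. This proves Theorem~\ref{t:ribbon}.
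\end{proof}

\uhead{Note}: Requiring $\de$ to have the fewest crossings in its homotopy class does not rescue the lemma. In each region of $\pa H_{2n}\setminus\de_n$, form a boundary connected sum with a solid torus. The bound of Theorem~\ref{t:genus} persists, since surfaces can be compressed off the summing disks. No complementary region is now a disk, so the graph $\de_n$ is $\pi_1$-injective in the boundary. In particular, no loop formed by one subarc of $\de_n$, or by two disjoint subarcs, is null homotopic there. Hass and Scott \cite[Theorem 4.2]{HS} show that a generic loop on an orientable surface has such a singular monogon or bigon whenever it has excess crossings. So $\de_n$ has none.

We have not decided whether (b)$\Rightarrow$(a) and Theorem~\ref{t:ribbon} hold when $M$ contains two-sided projective planes. There $G$ can have torsion, and the stacking is not available.

\end{document}
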